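\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\g{\mathfrak{g}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fl{\mathfrak{l}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\J{\mathcal{J}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Kirwan's theorems for generalized complex quotients]
{A short proof of Kirwan injectivity and surjectivity in generalized
complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baird and Lin proved equivariant formality, Kirwan injectivity and Kirwan
surjectivity for the twisted equivariant cohomology of a compact Hamiltonian
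generalized complex manifold. We give a short proof of all three. Reduction in
stages is replaced by a single Morse--Bott function, the squared distance from
the moment map to a generic point. The same function also yields surjectivity
for nonabelian groups.
\end{abstract}

\maketitle

\section{Introduction}

Let a compact connected Lie group $G$ act on a compact symplectic manifold $M$
with moment map $\mu:M\to\g^*$. Building on Atiyah--Bott \cite{AB83}, Kirwan
\cite{Ki84} showed that $H_G(M)$ is free over $H(BG)$, that for a torus it
embeds in the equivariant cohomology of the fixed point set, and that it maps
onto the cohomology of the quotient $\mu^{-1}(0)/G$ when $0$ is a regular value.

Surjectivity is the hardest of these, and it has two standard proofs. Kirwan's
uses $|\mu|^2$. This function can have a singular critical set, so Morse theory
must first be extended to minimally degenerate functions; see Holm--Karshon
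\cite{HK16} for a later treatment. The second proof is for tori and comes from
Tolman--Weitsman \cite{TW03}, Goldin \cite{Go02} and
Ginzburg--Guillemin--Karshon \cite[Appendix G]{GGK02}. It imposes the equations
$\mu=0$ one at a time. One must find a flag of subtori whose levels are all
regular, and show that each component of $\mu$ remains Morse--Bott on the
preceding level. This is still the method of recent work such as Lin--Wang
\cite{LW24}.

Lin and Tolman \cite{LT06} defined Hamiltonian actions and quotients for
generalized complex manifolds twisted by a closed $3$-form $H$. Such an action
comes with a moment map $\mu$ and a moment one form $\alpha$, and $H+\alpha$ is
an equivariantly closed $3$-form by which equivariant cohomology can be twisted
\cite{Li07}. Baird and Lin \cite{BL10} carried Kirwan's theorems over to this
cohomology by the second method. Their starting point was Nitta's theorem
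\cite{Ni07} that $\mu$ is a nondegenerate abstract moment map (Definition
\ref{def:abstract}).

Our proof rests instead on the following fact, which needs only Sard's theorem
and one Hessian.

\begin{proposition}\label{prop:generic}
Let $\mu:M\to\ft^*$ be a nondegenerate abstract moment map for a torus action on
a closed manifold. For a dense set of $c\in\ft^*$, the function
$\frac12|\mu-c|^2$ is Morse--Bott and self-completing (Definition
\ref{def:self}).
\end{proposition}

A regular level does not change when it is moved slightly, so ordinary
Morse--Bott theory now reaches it in one step. We obtain the main results of
Baird and Lin \cite[Theorems 1.2--1.4]{BL10}. In all three statements, $M$ is a
compact $H$-twisted generalized complex manifold with a Hamiltonian action of a
compact connected Lie group $G$, with moment map $\mu$ and moment one form
$\alpha$. As in \cite{BL10}, $H(BG)$ denotes the ring of invariant formal power
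series on $\g$.

\begin{theorem}[Equivariant formality]\label{thm:formal}
The $H(BG)$-module $H_G(M;H+\alpha)$ is isomorphic to $H(M;H)\otimes H(BG)$.
\end{theorem}

\begin{theorem}[Kirwan injectivity]\label{thm:inj}
If $G=T$ is a torus, then restriction to the fixed point set,
\[
H_T(M;H+\alpha)\to H_T(M^T;H+\alpha)\cong H(M^T;H)\otimes H(BT),
\]
is injective.
\end{theorem}

\begin{theorem}[Kirwan surjectivity]\label{thm:surj}
If $G=T$ is a torus and $a$ is a regular value of $\mu$, then the Kirwan map
\[
H_T(M;H+\alpha)\to H(\mu^{-1}(a)/T;\widetilde H)
\]
is surjective. Here $\widetilde H$ is the reduced twisting form.
\end{theorem}

We also recover the versions for abstract moment maps
\cite[Theorems 3.3, 3.4]{BL10}, without the invariant almost complex structure
assumed there for surjectivity. A further Hessian computation extends Theorem
\ref{thm:surj} to nonabelian groups (Theorem \ref{thm:nonab}). Baird and Lin
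anticipated both improvements.

There are three other simplifications. First, the twisted Atiyah--Bott lemma is
proved by polynomial division on cochains, so no finite generation or
commutative algebra is needed. Second, injectivity is read off from the Morse
induction, without the twisted localization theorem of Hu--Uribe \cite{HU09}.
Third, Nitta's theorem is derived from the identity $\J^2=-1$, without
generalized almost K\"ahler pairs, generalized complex submanifolds or
pseudoholomorphic functions. Beyond basic differential topology and Lie theory,
we quote only Hopf's maximum principle and four classical untwisted results:
equivariant handle attachment, the equivariant Thom isomorphism, Cartan's
theorem on locally free actions, and the Leray--Hirsch theorem for $G/T$. Each
is stated where it is used, and none concerns moment maps.

Several of the ideas are borrowed. Paradan \cite{Pa99} shifted a symplectic
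torus moment map generically to make the critical set of its norm square smooth,
in order to prove localization formulas; see also Loizides \cite{Lo16}. The Morse
induction is that of Atiyah--Bott and Kirwan, and viewing the Euler class as a
monic polynomial is familiar from the untwisted theory. The twisted Thom
isomorphism is due to Hu--Uribe, and the use of a maximum principle to Nitta.
The facts in Section \ref{sec:twisted} are essentially in \cite{Li07} and
\cite[\S2]{BL10}. We follow \cite{BL10} in the proof of Lemma \ref{lem:compare},
in the diagram chase for Proposition \ref{prop:morse}(3), and in the last
paragraph of the proof of Proposition \ref{prop:nitta}.

Section \ref{sec:twisted} sets up twisted cohomology. Section \ref{sec:morse}
contains the Morse theory, including Proposition \ref{prop:generic}. Section
\ref{sec:gc} proves Nitta's theorem, and Section \ref{sec:main} deduces Theorems
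\ref{thm:formal}--\ref{thm:surj}. Appendix \ref{app:nonab}, on which nothing else
depends, treats nonabelian quotients.

\section{Review of twisted equivariant cohomology}\label{sec:twisted}

Throughout, $G$ is a compact connected Lie group with maximal torus $T$, and $M$
is a closed $G$-manifold. The vector field generated by $\xi\in\g$ is $\xi_M$.
Its zero set $M^\xi$ is the fixed submanifold of the torus
$\overline{\exp\R\xi}$.

\subsection{Definitions}
Let $X$ be a compact $G$-manifold, possibly with boundary. Its Cartan complex is
$\Omega_G(X)=(\Omega(X)\otimes S\g^*)^G$, with $\g^*$ in degree two and
$(d_G\sigma)(\xi)=(d-\iota_{\xi_X})\sigma(\xi)$. A \textbf{twisting} is a closed
element $\eta=H+\alpha$ of $\Omega^3_G(X)$, where $H\in\Omega^3(X)^G$ and
$\alpha\in(\Omega^1(X)\otimes\g^*)^G$. In particular $dH=0$ and
$d\alpha^\xi=\iota_{\xi_X}H$. We keep the same letters for restrictions to
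submanifolds and subgroups.

The \textbf{twisted equivariant cohomology} $H_G(X;\eta)$ is the $\Z_2$-graded
cohomology of
\[
\hat\Omega_G(X)=\prod_{k\ge0}\Omega^k_G(X)
\quad\text{with differential}\quad d_G+\eta\wedge{}.
\]
It is a module over the untwisted equivariant cohomology and over $H(BG)$. For
the trivial group we get $H(X;H)$, which for closed $X$ is finite dimensional by
ellipticity. Evaluation at $0\in\g$ induces a map
\[
\rho:H_G(X;\eta)\to H(X;H).
\]
If $A$ is $\partial X$ or a compact invariant submanifold of the interior, then
$\Omega_G(X)\to\Omega_G(A)$ is onto. Its kernel $\Omega_G(X,A)$ defines
$H_G(X,A;\eta)$, and the pair has a six term exact sequence.

\subsection{Basic properties}
One lemma transfers everything we need from the untwisted theory.

\begin{lemma}\label{lem:compare}
Let $\phi:K\to L$ be a map of $\Z_2$-graded complexes, where
$K=\prod_{p\ge0}K^p$ and $L=\prod_{p\ge0}L^p$. Suppose that both differentials
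have the form $\delta=\delta_0+\delta_1+\cdots$ and that
$\phi=\phi_0+\phi_1+\cdots$, where $\delta_j$ raises $p$ by $s+j$ and $\phi_j$
raises $p$ by $n+j$, for fixed $s$ and $n$. If $\phi_0$ is a quasi-isomorphism
for $\delta_0$, then $\phi$ is a quasi-isomorphism for $\delta$.
\end{lemma}

\begin{proof}
After a shift of the grading on $K$, the mapping cone of $\phi$ has a
differential of the same form, and its leading term $\delta_0$ is exact. Let $z$
be a cocycle in the cone with lowest term $z_p$. Then $\delta_0z_p=0$, so
$z_p=\delta_0y$ with $y$ of degree $p-s$, and the cocycle $z-\delta y$ starts in
degree greater than $p$. Repeating this and summing the elements $y$ in the
product gives a primitive of $z$.
\end{proof}

Taking $p$ to be the total degree and $\delta_0=d_G$, we get the following
principle.
\begin{itemize}
\item[$(*)$] A homogeneous quasi-isomorphism of untwisted complexes which
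commutes with $\eta\wedge{}$ induces an isomorphism in twisted cohomology.
\end{itemize}

\begin{lemma}\label{lem:LH}
If $\rho:H_G(M;\eta)\to H(M;H)$ is onto, then
$H_G(M;\eta)\cong H(M;H)\otimes H(BG)$ as $H(BG)$-modules.
\end{lemma}

\begin{proof}
Lift a basis of $H(M;H)$ to cocycles, preserving parity. This defines an
$H(BG)$-linear chain map $\phi:H(M;H)\otimes H(BG)\to\hat\Omega_G(M)$, with zero
differential on the source. Grade both sides by polynomial degree. On the target
$\delta_0=d+H\wedge{}$, and $\phi_0$ is the composite
\[
H(M;H)\otimes(S^p\g^*)^G\to\Omega(M)^G\otimes(S^p\g^*)^G
\hookrightarrow(\Omega(M)\otimes S^p\g^*)^G .
\]
Since $G$ is compact and connected, the second arrow and the inclusion
$\Omega(M)^G\subset\Omega(M)$ are quasi-isomorphisms for $d$, hence for
$d+H\wedge{}$ by $(*)$. So both arrows are quasi-isomorphisms, and Lemma
\ref{lem:compare} applies.
\end{proof}

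\begin{lemma}\label{lem:torus}
Let $\eta$ be a twisting for $G$. If $\rho$ is onto for $T$, then it is onto for
$G$. The same holds for restriction from $M$ to a closed $G$-invariant
submanifold.
\end{lemma}

\begin{proof}
The Leray--Hirsch theorem for $G/T$ \cite[Proposition 1]{Br98} provides
homogeneous polynomials $p_1=1,p_2,\dots,p_m$ on $\ft$, of positive degree for
$j>1$, such that
\[
\Omega_G(X)^{\oplus m}\to\Omega_T(X),\qquad
(\sigma_j)\mapsto\textstyle\sum_j p_j\,\sigma_j|_{\ft},
\]
is a quasi-isomorphism for every $X$. By $(*)$ we have
$H_T(X;\eta)\cong H_G(X;\eta)^{\oplus m}$, naturally in $X$. Thus a restriction
map for $T$ is a sum of $m$ copies of the one for $G$. Also $\rho$ has the same
image for $T$ and for $G$, because $p_j(0)=0$ for $j>1$.
\end{proof}

Finally, suppose that $G$ acts locally freely on a closed manifold $Z$. The
forms on the orbifold $Z/G$ are the basic forms on $Z$, and Cartan's theorem
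\cite[Chapter 5]{GS99} says that $\Omega(Z/G)\hookrightarrow\Omega_G(Z)$ is a
quasi-isomorphism. So for any twisting $\eta$ there is $\Gamma\in\Omega_G^2(Z)$
such that $\widetilde H=\eta+d_G\Gamma$ is a basic $3$-form. The reduced twisting
of \cite{LT06} is of this form. For any such $\Gamma$ we have
\begin{equation}\label{eq:quotient}
H(Z/G;\widetilde H)\cong H_G(Z;\widetilde H)\cong H_G(Z;\eta).
\end{equation}
The first isomorphism comes from $(*)$. The second is multiplication by
$e^\Gamma$, since
$(d_G+\eta)(e^\Gamma\sigma)=e^\Gamma(d_G+\widetilde H)\sigma$.

\section{Morse theory}\label{sec:morse}

\begin{definition}[\cite{GGK02}, \cite{BL10}]\label{def:abstract}
A smooth equivariant map $\mu:M\to\g^*$ is a \textbf{nondegenerate abstract
moment map} if every component $\mu^\xi$ is a Morse--Bott function with critical
set $M^\xi$. A twisting $H+\alpha$ is \textbf{compatible} if, for every $\xi$, the
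form $\alpha^\xi$ vanishes at all points of $M^\xi$.
\end{definition}

In this section the group is a torus $T$, and we prove the following.

\begin{theorem}\label{thm:abstract}
Let $\mu:M\to\ft^*$ be a nondegenerate abstract moment map and $\eta=H+\alpha$ a
compatible twisting. Then
\begin{enumerate}
\item $H_T(M;\eta)\to H_T(\mu^{-1}(a);\eta)$ is onto for every regular value $a$;
\item $H_T(M;\eta)\to H_T(M^T;\eta)$ is injective;
\item $\rho:H_T(M;\eta)\to H(M;H)$ is onto.
\end{enumerate}
\end{theorem}

On $M^T$ a compatible twisted differential is just $d+H\wedge{}$, acting on the
coefficients of a power series. Hence
\begin{equation}\label{eq:fixed}
H_T(M^T;\eta)=H(M^T;H)\otimes H(BT).
\end{equation}

\subsection{Self-completing functions}
We begin with the twisted form of the Atiyah--Bott lemma \cite[\S13]{AB83}.

\begin{lemma}\label{lem:euler}
Let $E\to C$ be an equivariant Euclidean vector bundle over a closed connected
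$T$-manifold with a compatible twisting $\eta$. Suppose that $E^\beta=C$ for some
$\beta\in\ft$. Then $E$ is orientable of even rank $2r$, and its equivariant
Euler class acts injectively on $H_T(C;\eta)$.
\end{lemma}

\begin{proof}
We may assume $E\ne0$, so that $\beta\neq0$. The element $\beta$ acts on the
fibres by an invertible skew endomorphism $A$, and the complex structure
$A(-A^2)^{-1/2}$ orients $E$. Up to a nonzero constant, the Euler class is
represented by the Pfaffian $e\in\Omega_T^{2r}(C)$ of an equivariant curvature.
The $0$-form part of $e(\beta)$ is $\pm\Pf A$, which vanishes nowhere.

Choose linear coordinates $u,v_1,\dots,v_k$ on $\ft$ with $u(\beta)=1$ and
$v_j(\beta)=0$. Then $\Omega_T(C)=B[u]$, where $B=\Omega(C)^T[v_1,\dots,v_k]$.
Since $\beta_C=0$ and $\alpha^\beta=0$, the operators $d_T$ and $\eta\wedge{}$
preserve $B$. As a polynomial in $u$, the central element $e$ has degree $r$, and
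its leading coefficient $\pm\Pf A$ is a unit of $B$. So $e$ is not a zero
divisor, and division with remainder gives
\[
B[u]=e\,B[u]\ \oplus\ (B+Bu+\dots+Bu^{r-1}).
\]
Both summands are graded and are preserved by $d_T$ and $\eta\wedge{}$. Taking
the product over all degrees, we see that multiplication by $e$ maps the twisted
complex $\hat\Omega_T(C)$ isomorphically onto a direct summand of itself. It is
therefore injective on cohomology.
\end{proof}

Fix an invariant metric on $M$. The negative bundle of an invariant Morse--Bott
function is the equivariant bundle over its critical set spanned by the negative
eigenspaces of the Hessian.

\begin{definition}\label{def:self}
A $T$-invariant Morse--Bott function is \textbf{self-completing} if for each
component $C$ of its critical set, with negative bundle $E$, there is
$\beta\in\ft$ such that $E^\beta=C$.
\end{definition}

\begin{proposition}\label{prop:morse}
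Let $f:M\to\R$ be self-completing and let $\eta$ be compatible. Then
\begin{enumerate}
\item $H_T(M;\eta)\to H_T(f^{-1}(\min f);\eta)$ is onto;
\item $H_T(M;\eta)\to H_T(\Crit f;\eta)$ is injective;
\item if $\Crit f=M^T$, then $\rho:H_T(M;\eta)\to H(M;H)$ is onto.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose regular sublevel sets $\emptyset=M_0\subset\dots\subset M_n=M$ such that
exactly one critical value is passed from $M_{i-1}$ to $M_i$. Let $C_i$ be the
critical set at that value and $D_i$ the disc bundle of its negative bundle. By
equivariant Morse theory \cite[\S4]{Wa69}, $D_i$ embeds in $M_i$, meeting
$M_{i-1}$ in $\partial D_i$, and $M_i$ equivariantly deformation retracts onto
$M_{i-1}\cup D_i$. The bundle is oriented of even rank by Lemma \ref{lem:euler}.
So it has an equivariant Thom form $\tau$ supported in the interior of $D_i$
\cite[Chapter 10]{GS99}: multiplication by $\tau$ is a quasi-isomorphism
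$\Omega_T(D_i)\to\Omega_T(D_i,\partial D_i)$, and $\tau|_{C_i}$ represents the
Euler class. Applying $(*)$, componentwise in the case of $\tau$, we get
\begin{equation}\label{eq:thom}
H_T(M_i,M_{i-1};\eta)\xrightarrow{\ \cong\ }H_T(D_i,\partial D_i;\eta)
\xleftarrow[\ \tau\wedge\ ]{\cong}H_T(D_i;\eta)\xrightarrow{\ \cong\ }H_T(C_i;\eta).
\end{equation}
Under this identification the restriction map
\begin{equation}\label{eq:restrict}
H_T(M_i,M_{i-1};\eta)\to H_T(M_i;\eta)\to H_T(C_i;\eta)
\end{equation}
is multiplication by the Euler class, so it is injective by Lemma
\ref{lem:euler}. The sequence of the pair therefore reduces to
\begin{equation}\label{eq:short}
0\to H_T(M_i,M_{i-1};\eta)\to H_T(M_i;\eta)\to H_T(M_{i-1};\eta)\to0 .
\end{equation}

(1) By \eqref{eq:short}, restriction from $M$ to $M_1$ is onto. Restriction from
$M_1$ to $D_1=C_1=f^{-1}(\min f)$ is an isomorphism by \eqref{eq:thom}.

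(2) Suppose that a class vanishes on $M_{i-1}$ and on $C_i$. On $M_i$ it comes
from a relative class, which is zero because \eqref{eq:restrict} is injective.
Now use induction on $i$.

(3) By \eqref{eq:fixed}, $\rho$ is onto for $C_i$. The isomorphisms
\eqref{eq:thom} also hold for the trivial group, with Thom form $\tau(0)$, and
they commute with $\rho$. So $\rho$ is onto for the pair $(M_i,M_{i-1})$. Assume
that it is onto for $M_{i-1}$, and let $y\in H(M_i;H)$. By \eqref{eq:short}, some
$z\in H_T(M_i;\eta)$ has $\rho(z)=y$ on $M_{i-1}$. Then $y-\rho(z)$ comes from the
pair, so it lies in the image of $\rho$, and hence so does $y$.
\end{proof}

\subsection{The distance to a generic point}
We identify $\ft^*$ with $\ft$ by an inner product.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Let $F$ range over the components of the submanifolds $M^\xi$, $\xi\in\ft$. There
are finitely many, because $M$ has finitely many isotropy algebras. Let
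$\ft_F\subset\ft$ be the subalgebra acting trivially on $F$. By Sard's theorem,
almost every $c\in\ft$ projects to a regular value of each of the maps
$F\to\ft/\ft_F$ induced by $\mu$. Fix such a $c$. Then each
\[
C_F=\{x\in F:\mu(x)-c\in\ft_F\}
\]
is a submanifold, with $T_xC_F=\{v\in T_xF:d\mu(v)\in\ft_F\}$.

Put $f=\frac12|\mu-c|^2$. Given $x\in M$, write $\beta=\mu(x)-c$. Then
$df_x=d\mu^\beta_x$, so $x$ is critical exactly when $x\in M^\beta$. In particular
every $C_F$ consists of critical points. Now let $x$ be critical and let $F$ be
the component of $M^\beta$ through $x$. Then $x\in C_F$, and
\begin{equation}\label{eq:hess}
\Hess_xf(v,v')=\Hess_x\mu^\beta(v,v')+\langle d\mu(v),d\mu(v')\rangle .
\end{equation}

Write $T_xM=T_xF\oplus N$ orthogonally. The first term in \eqref{eq:hess} has
kernel $T_xF$. The torus generated by $\beta$ preserves $d\mu_x$ and fixes no
nonzero vector of $N$, so $d\mu_x(N)=0$. Thus $\Hess_xf$ is the direct sum of
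$|d\mu|^2$ on $T_xF$ and a nondegenerate form on $N$, and
\begin{equation}\label{eq:kernel}
\ker\Hess_xf=T_xF\cap\ker d\mu_x\subset T_xC_F .
\end{equation}

Let $k$ be the rank of $\Hess_xf$. In local coordinates, $k$ of the partial
derivatives of $f$ have independent differentials at $x$. Near $x$ they cut out a
submanifold $C'$ of codimension $k$, with $C_F\subset\Crit f\subset C'$. By
\eqref{eq:kernel} we have $\dim C_F\ge\dim C'$, so the three sets agree near $x$.
Hence $f$ is Morse--Bott.

By \eqref{eq:kernel} again, $\mu$ is constant on each critical component $C$, and
so is $\beta$. For $x\in C$, the vectors fixed by $\beta$ form the space $T_xF$, on
which \eqref{eq:hess} is nonnegative. So the negative bundle $E$ satisfies
$E^\beta=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
(1) We may assume that $\mu^{-1}(a)$ is not empty. The regular values form an
open set. Choose $c$ as in Proposition \ref{prop:generic}, so close to $a$ that
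the segment $[a,c]$ consists of regular values. The proper invariant submersion
$\mu^{-1}([a,c])\to[a,c]$ is equivariantly trivial, so by $(*)$ the restrictions
\[
H_T(\mu^{-1}(a);\eta)\leftarrow H_T(\mu^{-1}([a,c]);\eta)\to H_T(\mu^{-1}(c);\eta)
\]
are isomorphisms. Now $\mu^{-1}(c)$ is the minimum set of $\frac12|\mu-c|^2$. By
Proposition \ref{prop:morse}(1), $H_T(M;\eta)$ maps onto the right-hand group,
hence onto all three.

(2), (3) Let $\xi$ generate a dense subgroup of $T$. Then $\mu^\xi$ is Morse--Bott
with critical set $M^T$, and it is self-completing with $\beta=\xi$. Apply parts
(2) and (3) of Proposition \ref{prop:morse}.
\end{proof}

\section{Generalized moment maps}\label{sec:gc}

An $H$-twisted generalized complex structure on $M$ is an endomorphism $\J$ of
$TM\oplus T^*M$ with $\J^2=-1$, which is orthogonal for the natural pairing and
integrable for the $H$-twisted Courant bracket. We use neither orthogonality nor
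integrability.

\begin{definition}[\cite{LT06}]
An action of $G$ preserving $\J$ and $H$ is \textbf{Hamiltonian}, with
equivariant moment map $\mu:M\to\g^*$ and moment one form $\alpha$, if $H+\alpha$
is a twisting and
\begin{equation}\label{eq:ham}
\J\,d\mu^\xi=-\xi_M-\alpha^\xi\qquad\text{for all }\xi\in\g .
\end{equation}
\end{definition}

\begin{proposition}[Nitta \cite{Ni07}; see also {\cite[\S5]{BL10}}]\label{prop:nitta}
For a Hamiltonian action on a closed manifold, $\mu$ is a nondegenerate abstract
moment map and $H+\alpha$ is compatible.
\end{proposition}

\begin{proof}
Fix $\xi\in\g$, let $S=\overline{\exp\R\xi}$, and let $F$ be a component of
$M^\xi$. An $S$-invariant covector at a point of $F$ is determined by its
restriction to $TF$. So the $S$-invariant part of $(TM\oplus T^*M)|_F$ is
$TF\oplus T^*F$, and $\J$ preserves it. The forms $d\mu^\xi$ and $\alpha^\xi$ are
$S$-invariant. Along $F$ they are therefore identified with their pullbacks $dh$
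and $\theta$, where $h=\mu^\xi|_F$. Since $\xi_M=0$ on $F$, equation
\eqref{eq:ham} and the identity $d\alpha^\xi=\iota_{\xi_M}H$ give
\[
\J\,dh=-\theta,\qquad \J\theta=dh,\qquad d\theta=0 .
\]

Choose any positive definite fibre metric on $TF\oplus T^*F$ that is preserved by
$\J$, so that $\J$ is skew. Its restriction to $T^*F$ defines a Riemannian metric
on $F$. Let $K:T^*F\to T^*F$ be $\J$ followed by orthogonal projection to $T^*F$.
Then $K$ is skew, $K\,dh=-\theta$ and $K\theta=dh$. With the Levi-Civita
connection,
\[
\nabla_i\nabla^ih=\nabla_i(K^{ij}\theta_j)
=(\nabla_iK^{ij})\,\theta_j=-(\nabla_iK^{ij})(K\,dh)_j ,
\]
because $K^{ij}$ is skew while $\nabla_i\theta_j$ is symmetric. So
$\Delta h+Yh=0$ for a smooth vector field $Y$. By Hopf's strong maximum principle
\cite[Theorem 3.5]{GT83}, a solution of such an equation on a connected manifold
is constant if it attains its maximum. As $F$ is compact, $dh=0$, and then
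$\theta=0$. Thus $d\mu^\xi$ and $\alpha^\xi$ vanish at all points of $M^\xi$.
Conversely, \eqref{eq:ham} shows that $\xi_M$ vanishes wherever $d\mu^\xi$ does.

It remains to check nondegeneracy. By \eqref{eq:ham}, $\xi_M=P\,d\mu^\xi$ for a
bundle map $P:T^*M\to TM$. So the linearization of $\xi_M$ at $x\in F$ is
$P_x\circ\Hess_x\mu^\xi$, where the Hessian is viewed as a map $T_xM\to T_x^*M$.
This linearization has kernel $T_xF$. Hence $\ker\Hess_x\mu^\xi\subset T_xF$, and
$\mu^\xi$ is Morse--Bott.
\end{proof}

\section{Kirwan injectivity and surjectivity}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:formal}, \ref{thm:inj} and \ref{thm:surj}]
The action of the maximal torus $T$ is Hamiltonian, so by Proposition
\ref{prop:nitta} it satisfies the hypotheses of Theorem \ref{thm:abstract}. Part
(3) of that theorem, with Lemmas \ref{lem:torus} and \ref{lem:LH}, gives Theorem
\ref{thm:formal}. Part (2), with \eqref{eq:fixed}, gives Theorem \ref{thm:inj}.

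Let $a$ be a regular value and $Z=\mu^{-1}(a)$. If $\xi_M$ vanishes at $x\in Z$,
then $d\mu^\xi_x=0$, and regularity forces $\xi=0$. So the action on $Z$ is locally
free. The Kirwan map is restriction to $Z$ followed by the identification
\eqref{eq:quotient}, and part (1) gives Theorem \ref{thm:surj}.
\end{proof}

\appendix

\section{Nonabelian quotients}\label{app:nonab}

Identify $\g^*$ with $\g$ by an invariant inner product.

\begin{proposition}\label{prop:nonab}
Let $\mu:M\to\g$ be a nondegenerate abstract moment map. For a dense set of
$c\in\ft$, the $T$-invariant function $f=\frac12|\mu-c|^2$ is Morse--Bott and
self-completing.
\end{proposition}

\begin{proof}
Define $F$, $\ft_F$ and $C_F$ as in the proof of Proposition \ref{prop:generic}.
That proof applies once we know three things: the $C_F$ are submanifolds with the
stated tangent spaces, $\beta=\mu(x)-c$ lies in $\ft$ at each critical point $x$,
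and \eqref{eq:kernel} holds.

Let $L\supset T$ be the identity component of the centralizer of $\ft_F$, with Lie
algebra $\fl$. It preserves $F$, and $\mu(F)\subset\fl$ by equivariance. The
elements of $\fl$ that project to regular values of $F\to\fl/\ft_F$ form an open,
dense, $\Ad L$-invariant set. Its intersection with $\ft$ is open and dense in
$\ft$, since $\Ad(L)U$ has nonempty interior for every nonempty open
$U\subset\ft$. Choose $c$ in all these sets, and such that the centralizer of $c$
in $\g$ is $\ft$. This settles the first point.

For $\zeta\in\g$, equivariance gives an identity of functions on $M$:
\[
\zeta_Mf=\langle[\zeta,\mu],\mu-c\rangle=\langle\zeta,[c,\mu]\rangle .
\]
At a critical point $x$ it shows that $[c,\mu(x)]=0$. So $\mu(x)$ and $\beta$ lie
in $\ft$.

Finally, let $v\in\ker\Hess_xf$ and put $w=d\mu(v)$. Differentiating the same
identity along $v$ gives $[c,w]=0$, so $w\in\ft$. By \eqref{eq:hess},
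\[
\Hess_x\mu^\beta(v,\cdot)=-d\mu^w_x .
\]
The left side vanishes on $T_xF$, where $F$ is the component of $M^\beta$ through
$x$. The right side is invariant under the torus generated by $\beta$. An
invariant covector vanishing on the fixed subspace $T_xF$ is zero, so both sides
are zero. Hence $v\in T_xF$ and $|w|^2=d\mu^w(v)=0$. This proves
$\ker\Hess_xf\subset T_xF\cap\ker d\mu_x$, and the reverse inclusion is clear from
\eqref{eq:hess}.
\end{proof}

\begin{theorem}\label{thm:nonab}
Let $M$ be a compact $H$-twisted generalized complex manifold with a Hamiltonian
action of a compact connected Lie group $G$. If $a$ is a regular value of $\mu$
fixed by the coadjoint action, then the Kirwan map
$H_G(M;H+\alpha)\to H(\mu^{-1}(a)/G;\widetilde H)$ is surjective.
\end{theorem}

\begin{proof}
Put $\eta=H+\alpha$ and $Z=\mu^{-1}(a)$. Being central, $a$ lies in $\ft$. By
Proposition \ref{prop:nitta} we may repeat the proof of Theorem
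\ref{thm:abstract}(1), with Proposition \ref{prop:nonab} in place of Proposition
\ref{prop:generic}. It shows that $H_T(M;\eta)\to H_T(Z;\eta)$ is onto. By Lemma
\ref{lem:torus}, so is $H_G(M;\eta)\to H_G(Z;\eta)$. The action on $Z$ is locally
free as in Section \ref{sec:main}, and \eqref{eq:quotient} finishes the proof.
\end{proof}

\end{document}
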